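\documentclass[aps,pra,onecolumn,amsmath]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Heteronuclear molecules of fermionic atoms do not bind to each other:\\ A proof for mass ratios up to 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two heavy and two light fermions with a zero-range interspecies interaction and a positive scattering length. We prove that for all mass ratios up to 9 the lowest energy of this system is exactly that of two separated weakly bound molecules, so that there is no four-body bound state below this threshold. The result was previously proved only for equal masses. Our range includes Dy-K, K-Li, and Cr-Li mixtures and extends beyond the mass ratio 8.17 at which a trimer appears. We also show that in this range the molecule-molecule scattering length has no resonance, and that at a fixed reduced mass the molecular coupling constant is a concave function of the mass imbalance.
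\end{abstract}
\maketitle

\section{Introduction}

Composite bosons made of two fermions usually bind to each other. Hydrogen atoms form molecules, and so do positronium atoms and excitons. The weakly bound molecules created in a two-component Fermi gas near a Feshbach resonance are an exception. Their constituents are identical in pairs, and the Pauli principle opposes the formation of larger clusters. This makes it possible for the molecular gas to be a true ground state of the zero-range model.

A difference in the atomic masses works against this protection, because a light atom of mass $m$ mediates an attraction between two heavy atoms of mass $M$. The attraction binds a trimer for $M/m>8.17$ \cite{KM} and leads to the Efimov effect for $M/m>13.6$. Heteronuclear molecules have now been produced in Dy-K \cite{DyK}, K-Li \cite{KLi}, and Cr-Li \cite{CrLi} Fermi mixtures, where $M/m=4.03$, $6.64$, and $8.80$.

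The interaction between such molecules was analyzed by Petrov, Salomon, and Shlyapnikov \cite{PSS}, who extended their equal-mass solution \cite{PSS0}. They solved the four-body integral equation numerically, obtained the molecule-molecule scattering length $a_{dd}$ for $M/m<13.6$, and found no weakly bound four-body states. Later work includes Born-Oppenheimer and diagrammatic treatments of large mass ratios \cite{Marcelis,ACL}, and a numerical search that found no four-body Efimov effect \cite{EC}.

Much less has been proved. Moser and Seiringer \cite{MS} showed that the four-body energy is bounded from below for $M/m<1.73$. Their bound lies strictly below $-2\varepsilon_0$, where $\varepsilon_0$ is the molecular binding energy, and so it does not exclude tetramers. Recently Goto \cite{Goto} proved that any number of molecules has the lowest energy $-\varepsilon_0$ per molecule. That proof uses spin-reflection positivity and is restricted to equal masses.

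In this paper we prove that the infimum $E_4$ of the energy of two heavy and two light fermions is
\begin{equation}\label{result}
E_4=-2\varepsilon_0\qquad\text{for}\quad 1/9\le M/m\le 9 .
\end{equation}
This equality cannot hold beyond $M/m\approx12.7$, where the trimer crosses the two-molecule threshold \cite{Marcelis}. The proof reduces the four-body problem to a one-body problem in an explicit radial potential. No integral equation is solved numerically, and all decimal numbers in the proof are rounded values of elementary expressions.

\section{Four-body problem in the zero-range approximation}

We consider the model of Ref.~\cite{PSS}, with a wide resonance, a scattering length $a>0$, and no three-body parameter. We put $\hbar^2/2\mu=a=1$, where $\mu$ is the reduced mass, so that $\varepsilon_0=1$. With $\alpha=m/(M+m)$ and $b=1-\alpha$, the kinetic energy is
\[
h=\alpha(p_1^2+p_2^2)+b(q_1^2+q_2^2),
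\]
where ${\bf p}_i$ and ${\bf q}_j$ are the momenta of heavy and light atoms. The total momentum is zero.

The states of the model are
\[
\Psi=\varphi+\frac{J\xi}{h+2},\qquad J\xi=\sum_{i,j}(-1)^{i+j}\xi({\bf p}_i+{\bf q}_j,{\bf q}_{3-j}),
\]
where $\varphi$ is antisymmetric and has a finite kinetic energy. In the amplitude $\xi({\bf P},{\bf q})$, the vector ${\bf P}$ is the momentum of the pair in contact and ${\bf q}$ is that of the remaining light atom. The remaining heavy atom has momentum ${\bf p}=-{\bf P}-{\bf q}$. The energy is given by the quadratic form \cite{FT,MS}
\begin{equation}\label{form}
\langle\Psi|H+2|\Psi\rangle=\langle\varphi|h+2|\varphi\rangle+8\pi^2A(\xi),\qquad
A=\int(\kappa-1)|\xi|^2-K+X_h+X_l .
\end{equation}
Here $\kappa^2=2+q^2+2\alpha{\bf P\cdot q}+\sigma^2P^2$ and $\sigma^2=1-b^2$. The exchange of pairs and the exchange of heavy atoms contribute
\begin{align}
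K&=\frac1{2\pi^2}\int\frac{\xi^*({\bf P},{\bf q})\,\xi(-{\bf P},{\bf q}')\,d^3P\,d^3q\,d^3q'}{2+2\alpha bP^2+({\bf q}+\alpha{\bf P})^2+({\bf q}'-\alpha{\bf P})^2},\\
X_h&=\frac1{2\pi^2}\int\frac{\xi^*({\bf P},{\bf q})\,\xi({\bf P}',{\bf q})\,d^3P\,d^3P'\,d^3q}{2+({\bf P}+{\bf q})^2+({\bf P}'+{\bf q})^2+2b{\bf P\cdot P}'} .
\end{align}
The light-atom exchange $X_l$ has the same form as $X_h$, with ${\bf p}$ held fixed instead of ${\bf q}$ and with $b$ replaced by $\alpha$. The equation $A\xi=0$ is the integral equation of Ref.~\cite{PSS} in different variables.

The form $A$ is continuous on its domain $H^{1/2}$ \cite{FT}, so we may take $\xi$ smooth and compactly supported. Two distant molecules give $E_4\le-2$. Hence Eq.~(\ref{result}) follows if $A\ge0$.

It is enough to consider one mass ratio. Since $h$ is linear in $\alpha$, the representation
\begin{equation}\label{concave}
A_\alpha(\xi)=\lim_{\Lambda\to\infty}\Big[\Big(\frac{2\Lambda}{\pi}-1\Big)\int|\xi|^2-\frac1{8\pi^2}\int_{p_1,p_2<\Lambda}\frac{|J\xi|^2}{h+2}\Big]
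\end{equation}
shows that $A_\alpha(\xi)$ is concave in $\alpha$. The same linearity is familiar from the comparison of hydrogen and positronium molecules \cite{Richard}. The substitution $\alpha\to1-\alpha$ only interchanges the species. Thus positivity at $\alpha=1/10$ implies positivity for $1/10\le\alpha\le9/10$.

Until Sec.~VII we set $\alpha=0.1$, $b=0.9$, and $\sigma^2=0.19=19\alpha^2$. We also define
\[
{\bf Q}=\sigma{\bf P}+{\bf q}/\sqrt{19},\qquad \kappa_0^2=2+18q^2/19,
\]
so that $\kappa^2=\kappa_0^2+Q^2$. We will show that, for some $c_0>0$,
\begin{equation}\label{coercive}
A(\xi)\ge c_0\int\frac{\kappa_0P^2}{\kappa_0^2+P^2}\,|\xi|^2 .
\end{equation}

There are two competing difficulties. For two molecules at rest the term $K$ cancels $\kappa-1$ exactly, and no error can be tolerated there. At the same time, the attraction in $X_h$ that binds the trimer uses up most of $\kappa-1$. The main idea is that these two effects act on different parts of $\xi$, which can be separated by an angular average.

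\section{Molecular kinetic energy and the excitation gap}

Let $\langle\dots\rangle$ denote the average over the direction of ${\bf q}$ and over the sign of ${\bf P}$. We write
\[
\xi=\xi_0+\xi_1,\qquad \xi_0=\langle\xi\rangle .
\]
We will find that $\xi_0$ retains the kinetic energy of the molecules, whereas $\xi_1$ has a gap.

Define $f=1/(1+\kappa)$, $\Gamma=e^{-t\kappa^2}$, and
\[
N(t)=\int\frac{e^{-tk^2}d^3k}{1+k^2},\qquad d\nu=\frac{N(t)\,dt}{2\pi^2}.
\]
Then $\int_0^\infty\Gamma\,d\nu=f$. Writing the denominator of $K$ as a Laplace integral turns $K$ into a positive superposition of the products $n^*({\bf P})n(-{\bf P})$, where $n({\bf P})=\int e^{-t({\bf q}+\alpha{\bf P})^2}\xi\,d^3q$. The odd part of $n$ contributes negatively and can be dropped. To the even part we apply the Schwarz inequality with the weight $1/(1+q^2)$. A Lorentzian weight was also used in Ref.~\cite{MS}, but without the angular average. By rearrangement, $\int e^{-t({\bf q}+\alpha{\bf P})^2}d^3q/(1+q^2)\le N(t)$, and we obtain
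\begin{equation}\label{Kbound}
K\le\int d^3P\,d^3q\,(1+q^2)\int d\nu\,\frac{|\langle\Gamma\xi\rangle|^2}{\langle\Gamma\rangle}.
\end{equation}
Since $\langle\xi_1\rangle=0$, we have
\begin{equation}\label{variance}
\frac{|\langle\Gamma\xi\rangle|^2}{\langle\Gamma\rangle}\le\langle\Gamma|\xi|^2\rangle-\langle\Gamma|\xi_1|^2\rangle+\Big(\frac{\langle\Gamma^2\rangle}{\langle\Gamma\rangle}-\langle\Gamma\rangle\Big)\langle|\xi_1|^2\rangle .
\end{equation}

To evaluate the averages, write $\kappa^2=\kappa_c^2(1+\tau c)$. Here $c$ is the cosine of the angle between ${\bf P}$ and ${\bf q}$, and
\[
\kappa_c^2=2+q^2+\sigma^2P^2,\qquad \tau=\frac{2\alpha Pq}{\kappa_c^2},\qquad \tau^2\le\frac{q^2}{19(2+q^2)} .
\]
Let $f_c=1/(1+\kappa_c)$. The ratio $\langle\Gamma^2\rangle/\langle\Gamma\rangle$ equals the mean of the values of $\Gamma$ at $c=\pm1$. Hence the $\nu$ integral of the bracket in Eq.~(\ref{variance}) is
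\[
R=\tfrac12\big(f|_{c=1}+f|_{c=-1}\big)-\langle f\rangle .
\]
The function $\sqrt t\,N(t)=\int e^{-k^2}d^3k/(t+k^2)$ decreases with $t$. By Chebyshev's inequality for moments, the Taylor coefficients of $f/f_c$ in powers of $-\tau c$ are therefore positive and do not exceed those of $(1+\tau c)^{-1/2}$. For $\tau^2\le1/19$ this gives
\begin{equation}\label{averages}
\langle f\rangle\ge f_c,\quad |\langle cf\rangle|\le0.171\,\tau f_c,\quad \langle c^2f\rangle\le0.3375f_c,\quad R\le0.263\,\tau^2f_c .
\end{equation}
We also have $f_c\le1.11f$, so that $(1+q^2)R\le0.016\,q^2f$. Equations (\ref{Kbound}) and (\ref{variance}) now yield
\[
\int(\kappa-1)|\xi|^2-K\ge\int\big[L|\xi|^2+(1+0.984q^2)f|\xi_1|^2\big],
\]
where $L=(\sigma^2P^2+2\alpha{\bf P\cdot q})f=(Q^2-q^2/19)f$.

It remains to remove the cross term $2{\rm Re}\langle L\xi_0^*\xi_1\rangle$. This term does not change if we replace $L$ by
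\[
L-\sigma^2P^2f_c=2\alpha{\bf P\cdot q}\,f\Big[1-\frac{\sigma^2P^2f_c}{\kappa+\kappa_c}\Big],
\]
in which the bracket lies between 0 and 1. The modulus of the cross term is thus at most
\[
\tfrac7{19}q^2\langle f|\xi_1|^2\rangle+\tfrac47\sigma^2P^2\langle c^2f\rangle|\xi_0|^2 .
\]
From Eq.~(\ref{averages}), $\frac47\langle c^2f\rangle\le0.193f_c$ and $\langle L\rangle\ge0.964\,\sigma^2P^2f_c$. We arrive at
\begin{equation}\label{gap}
\int(\kappa-1)|\xi|^2-K\ge\int\big[0.77\,\sigma^2P^2f_c|\xi_0|^2+(Q^2+1+0.562q^2)f|\xi_1|^2\big].
\end{equation}

\section{Exchange of light atoms}

The attractive part of $X_l$ is weak and can be absorbed in Eq.~(\ref{gap}). At a fixed ${\bf p}$ we introduce
\[
{\bf Z}={\bf P}+\frac{{\bf p}}{1+\alpha}=\frac{\alpha{\bf P}-{\bf q}}{1+\alpha},\qquad \kappa_l^2=2+\frac{2p^2}{11}.
\]
The denominator of $X_l$ becomes $Z^2+Z'^2+2\alpha{\bf Z\cdot Z}'+\kappa_l^2$, and $\kappa^2=\kappa_l^2+0.99Z^2$. As in Ref.~\cite{MS}, only the odd part of the kernel is negative. Thus $X_l\ge-Y$, where the positive form $Y$ has the kernel
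\[
\frac1{2\pi^2}\int_0^\infty dt\,e^{-t(\kappa_l^2+Z^2+Z'^2)}\sinh(2\alpha t\,{\bf Z\cdot Z}') .
\]

For each $t$ we compare the integrand with multiplication by $|{\bf Z}-{\bf Z}_1|^2e^{-tZ^2/2}$, where ${\bf Z}_1$ is any fixed vector. Put ${\bf z}=\sqrt{3t/2}\,{\bf Z}$ and $\zeta=z_1^2$. Apart from the factor $e^{-t\kappa_l^2}$, the term linear in $\alpha$ has the relative norm $2\alpha t(2\pi/3t)^{3/2}D(\zeta)$. Here $D$ is the largest eigenvalue of the matrix
\[
\pi^{-3/2}\int \frac{z_iz_j\,e^{-z^2}}{|{\bf z}-{\bf z}_1|^2}\,d^3z .
\]
Representing the denominator by a Gaussian integral, we find
\begin{align*}
D(\zeta)&=\int_0^1dw\,[w^2+2\zeta(1-w^2)^2]e^{-\zeta(1-w^2)}\\
&=e^{-\zeta}\sum_{n\ge0}\frac{\zeta^n}{n!}\Big[\frac1{2n+3}+\frac{16n}{(4n^2-1)(2n+3)}\Big]
\le\frac13+\Big(\frac{14}{15}\zeta+\frac2{35}\zeta^2\Big)e^{-\zeta}.
\end{align*}
The last step uses the fact that the bracket exceeds $1/3$ only for $n=1,2$.

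The rest of the hyperbolic sine is a positive kernel, and we bound its norm by its trace. Since $\sinh x-x\le x^3e^x/6$, it adds to $D$ at most
\[
\frac{2}{675\,\pi^{3/2}}\int\frac{z^6e^{-13z^2/15}}{|{\bf z}-{\bf z}_1|^2}\,d^3z\le0.035 .
\]
Indeed, the numerator is below $2.07$ and its integral is below $139.2$. Under these two constraints the integral is largest for a uniform ball centered at ${\bf z}_1$.

The remaining integration over $t$ has the weight $t^{-1/2}e^{-t(\kappa_l^2+Z^2/2)}$. With such a weight, the mean values of $\zeta e^{-\zeta}$ and $\zeta^2e^{-\zeta}$ are $x/[2(1+x)^{3/2}]\le0.1925$ and $3x^2/[4(1+x)^{5/2}]\le0.215$, for some $x\ge0$. Using $\kappa_l^2+Z^2/2\ge(\kappa^2+\kappa_l^2)/2$ and $\sqrt2\,\alpha(2/3)^{3/2}<0.077$, we obtain
\begin{equation}\label{Y}
Y(\xi)\le0.077\,\bar D\int\frac{|{\bf Z}-{\bf Z}_1|^2}{\sqrt{\kappa^2+\kappa_l^2}}\,|\xi|^2 .
\end{equation}
Here $\bar D=0.561$ for any ${\bf Z}_1$, and $\bar D=0.369$ for ${\bf Z}_1=0$.

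We now use $Y(\xi)\le\frac54Y(\xi_0)+5Y(\xi_1)$. For $\xi_0$ we choose ${\bf Z}-{\bf Z}_1={\bf P}$. We have $\kappa^2+\kappa_l^2=d_0+d_1c$, where
\[
d_0=\frac{13\kappa_c^2+18}{11}+\frac{81}{550}P^2,\qquad d_1=\frac{31}{55}Pq .
\]
Therefore
\[
\langle(\kappa^2+\kappa_l^2)^{-1/2}\rangle\le(d_0^2-d_1^2)^{-1/4}\le\Big(\frac{11}{13\kappa_c^2+18}\Big)^{1/2}.
\]
For $\xi_1$ we choose ${\bf Z}_1=0$ and use $(\kappa^2+2)^{-1/2}\le\sqrt{3/2}\,f$, together with
\[
1.21Z^2=\Big(\frac{20\,{\bf q}}{19}-\frac{{\bf Q}}{\sqrt{19}}\Big)^2\le\frac{600}{361}q^2+\frac3{19}Q^2 .
\]
This gives $5Y(\xi_1)\le\int(0.239q^2+0.023Q^2)f|\xi_1|^2$. Combining both estimates with Eq.~(\ref{gap}), we find
\begin{gather}
A\ge X_h+\int\big(T|\xi_0|^2+G|\xi_1|^2\big),\label{TG}\\
T=\sigma^2P^2\Big[\frac{0.77}{1+\kappa_c}-\frac{0.262}{\sqrt{\kappa_c^2+1.38}}\Big],\qquad
G=\frac{0.977Q^2+1+0.323q^2}{1+\kappa}.\nonumber
\end{gather}

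The gap function $G$ has a simple lower bound. The difference $1+0.323q^2-0.279\kappa_0(1+\kappa_0)$ is a quadratic polynomial in $\kappa_0$ with a negative discriminant, and it is positive. Hence
\begin{equation}\label{G}
G-(0.977\kappa-0.698\kappa_0)\ge(\kappa-\kappa_0)(0.698\kappa_0-0.977)f\ge0,
\end{equation}
because $\kappa_0\ge\sqrt2$.

\section{Exchange of heavy atoms and the effective potential}

The right-hand side of Eq.~(\ref{TG}) is diagonal in ${\bf q}$. At a fixed ${\bf q}$ we measure momenta and all terms of $A$ in units of $\kappa_0$, and define
\[
\epsilon=\frac1{\kappa_0},\qquad {\bf y}=\frac{{\bf q}}{\sqrt{19}\,\kappa_0},\qquad {\bf u}=\frac{\sigma{\bf P}}{\kappa_0}.
\]
These satisfy $2\epsilon^2+18y^2=1$. Let ${\bf r}$ be the coordinate conjugate to ${\bf Q}/\kappa_0={\bf u}+{\bf y}$. In this representation
\[
\xi=e^{i{\bf y\cdot r}}\chi({\bf r})+\eta_+({\bf r})+\eta_-({\bf r}).
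\]
The first term is $\xi_0$. The function $\chi$ is even in ${\bf r}$ and does not depend on the direction of ${\bf q}$. The functions $\eta_\pm$ are the even and odd parts of $\xi_1$.

The operator $X_h$ equals $X$ on even functions and $-X$ on odd ones, where $X=\int_0^\infty X_t\,d\lambda$ and
\[
X_t({\bf r},{\bf r}')=\frac{e^{-(r^2+r'^2-2b{\bf r\cdot r}')/4t}}{(4\pi t)^{3/2}},\qquad d\lambda=\frac{e^{-t}dt}{\sqrt{4\pi}\,t^{3/2}} .
\]
Each $X_t$ is a positive operator. Its norm is $(1+\sigma)^{-3/2}$, with the eigenfunction $e^{-\sigma r^2/4t}$. Thus
\[
X_h=X\big(\chi\cos{\bf y\cdot r}+\eta_+\big)-X\big(i\chi\sin{\bf y\cdot r}+\eta_-\big).
\]
We treat the attractive and repulsive parts in turn.

\subsection{Attraction}

In the partial wave $l$ the kernel of $X_t$ is proportional to the modified spherical Bessel function $i_l(brr'/2t)$, which is positive and decreases with $l$. By the Schur test, any positive radial function in the $l=1$ channel therefore bounds $X$ on all odd functions by a local potential.

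Gaussian integration gives $Xr_z=(v_2/r)\,r_z$ with $v_2=(b/\sigma)e^{-\sigma r}$. Writing $1/r^2$ as a superposition of Gaussians, we also find $X(r_z/r^2)=(v_1/r)\,r_z/r^2$, where
\[
v_1=\frac1{b^2}\int_\sigma^1\frac{\sqrt{1-w^2}}{w^2}(1+wr)e^{-wr}dw
=\frac{e^{-\sigma r}}{b\sigma}-\frac1{b^2}\int_\sigma^1\frac{e^{-wr}dw}{\sqrt{1-w^2}} .
\]
Jensen's inequality, with $\theta=\arcsin b$, gives
\[
v_1\le\tilde v_1=\frac{e^{-\sigma r}}{b\sigma}-\frac{\theta}{b^2}e^{-br/\theta}\approx2.5491e^{-0.4359r}-1.3824e^{-0.8037r}.
\]
The test function $r_z(1/r^2+1/16)$ then shows that on odd functions
\begin{equation}\label{v}
X\le\frac{v(r)}r,\qquad v=\frac{16\tilde v_1+r^2v_2}{16+r^2}.
\end{equation}

We need two bounds on $v$:
\begin{equation}\label{vbounds}
v\le\bar v\equiv\tilde v_1+0.021\le1.188,\qquad v\le2.17e^{-\sigma r}.
\end{equation}
The first holds because $\tilde v_1$ decreases, while $v-\tilde v_1$ is log-concave where it is positive and has the maximum $0.0203$ near $r=1.37$. The second reduces to $1.3824e^{-0.3678r}+0.00658r^2\ge0.3791$. The left-hand side is convex, with the minimum $0.381$ near $r=5.37$.

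The gap $G$ overcomes this attraction. To see this we use the comparison with the Klein-Gordon Coulomb problem due to Martin and Roy \cite{MR}. On odd functions the lowest level of $-\nabla^2-g^2/r^2-2eg/r$ is $-(eg)^2/(\frac12+\sqrt{9/4-g^2})^2$. For $e=0.715$ and $g=1.268$ this level is $-0.4854$, which is above $e^2-1=-0.4888$. Hence $1-\nabla^2\ge(e+g/r)^2$. The square root is operator monotone, so Eq.~(\ref{G}) gives, on odd functions,
\[
G\ge0.977\sqrt{1-\nabla^2}-0.698\ge\frac{1.238}r+0.0005 .
\]
Minimizing over $\eta_-({\bf r})$ at each point, we obtain
\begin{equation}\label{odd}
G(\eta_-)-X(i\chi\sin{\bf y\cdot r}+\eta_-)\ge0.0005\|\eta_-\|^2-\int\frac{V}{r}\sin^2({\bf y\cdot r})|\chi|^2,\qquad V=\frac{v}{1-v/1.238}.
\end{equation}

\subsection{Repulsion}

For a positive form and $0<\phi<1$ one has
\[
X_t(\psi+\eta)\ge\phi X_t(\psi)-\frac{\phi}{1-\phi}X_t(\eta).
\]
We take $\psi=\chi\cos{\bf y\cdot r}$, $\eta=\eta_+$, and $\phi=1-e^{-0.69t}$. After integration over $t$, the negative term is at most $(1+\sigma)^{-3/2}(1-\sqrt{0.31})\|\eta_+\|^2<0.258\|\eta_+\|^2$. It is covered by Eq.~(\ref{G}), which gives $G\ge0.279$.

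In the positive term we substitute
\[
2{\rm Re}\,\chi^*({\bf r})\chi({\bf r}')=|\chi({\bf r})|^2+|\chi({\bf r}')|^2-|\chi({\bf r})-\chi({\bf r}')|^2 .
\]
The first two terms give the local potential $(B/r)\cos({\bf y\cdot r})\cos(b{\bf y\cdot r})$, where
\[
B=\frac1\sigma\Big(e^{-\sigma r\sqrt{1+y^2}}-e^{-\sigma r\sqrt{1.69+y^2}}\Big).
\]
In the third term we bound the cosines by 1. Since $\chi$ is even, the kernel enters only through $\cosh(b{\bf r\cdot r}'/2t)$, and it increases if we replace $b$ by 1. The third term therefore costs no more than the kinetic energy
\[
\int d\lambda\,\phi\,(1-e^{-tu^2})=\frac{u^2}{1+s}-\frac{u^2}{1.3+\sqrt{1.69+u^2}}\le\frac3{13}\,\frac{u^2}{1+s},\qquad s=\sqrt{1+u^2}.
\]

We subtract this cost from $T$. The ratio $(1+\kappa_c)/\sqrt{\kappa_c^2+1.38}$ decreases for $\kappa_c\ge\sqrt2$, and $\kappa_0\le\kappa_c\le1.028\,\kappa_0s$. Thus $T\ge k(\epsilon)u^2/s$, where
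\[
k(\epsilon)=\frac{1}{\epsilon+1.028}\Big[0.77-\frac{0.262(1+\epsilon)}{\sqrt{1+1.38\epsilon^2}}\Big].
\]
This function decreases with $\epsilon$ and exceeds $0.245>3/13$ for all $\epsilon\le1/\sqrt2$. It follows that
\[
\frac ks-\frac{3}{13(1+s)}\ge\frac{k-3/26}{s^2}\qquad(s\ge1),
\]
as one sees by multiplying by $s^2$ and differentiating.

Finally we average over the direction of ${\bf q}$, on which $\chi$ does not depend. The terms in $\xi_1$ leave at least $0.0005\|\xi_1\|^2$. The terms in $\chi$ are bounded from below by the expectation value of
\begin{equation}\label{Heff}
H_{\rm eff}=\Big(k-\frac3{26}\Big)\frac{u^2}{1+u^2}-\frac{F(r)}r,\qquad F=V\,S(x)-B\,C(x).
\end{equation}
Here $u^2=-\nabla^2$, $x=2yr$, and
\[
S(x)=\frac12\Big(1-\frac{\sin x}x\Big),\qquad C(x)=1-S(0.95x)-S(0.05x).
\]

\section{Absence of bound states}

Let $F_+=\max(F,0)$. The inverse of $u^2/(1+u^2)$ is $1/u^2+1$. By Bargmann's bound \cite{Bargmann}, the norm of $(F_+/r)^{1/2}u^{-2}(F_+/r)^{1/2}$ is at most $\int_0^\infty F_+dr$. Hence $H_{\rm eff}$ is positive if
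\begin{equation}\label{criterion}
I\equiv\int_0^\infty F_+\,dr+\sup_r\frac{F_+}r<k-\frac3{26}.
\end{equation}
We now check this for all $0\le y\le1/\sqrt{18}$. The function $B$ decreases with $y$, so in lower bounds we use its value at $y^2=1/18$.

We first show that $F\le0$ for $r\le2.5$. This is equivalent to $v\,[S/(BC)+1/1.238]\le1$. In this region $x\le1.18$, so that $S\le(1-0.048x^2)x^2/12$ and $C\ge1-0.0755x^2$. Thus $S/C\le1.05\,r^2/54$. Jensen's inequality gives $B\ge0.2937\,re^{-0.512r}$. It is therefore sufficient that $\bar vU\le1$, where $U=0.808+0.0663\,re^{0.512r}$. The values, rounded upward, are
\[
\begin{array}{c|cccccc}
r&0&0.5&1&1.5&2&2.5\\\hline
\bar v&1.188&1.146&1.051&0.933&0.811&0.693\\
U&0.808&0.851&0.919&1.023&1.178&1.405
\end{array}
\]
and all products are below $0.976$. The function $U$ is convex. We have $\bar v''\ge-0.41$ for $r\le1$ and $\bar v''\ge-0.09$ for $r\ge1$, so $\bar v$ exceeds its chords by at most $0.013$ and $0.003$, respectively. A product of two chords exceeds its larger end value by at most $|\Delta\bar v\,\Delta U|/4$. On each interval these corrections add less than $0.014$, and hence $\bar vU<0.99$.

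For $2.5\le r\le20$ we use monotone bounds on $S$ and $C$. The function $S$ increases up to its absolute maximum, which is below $0.609$ and lies at $x_*\approx4.493$. Define
\[
\bar S(x)=S(\min\{x,x_*\}),\qquad \bar C(x)=1-\bar S(0.95x)-\frac{x^2}{4800}.
\]
Then $S\le\bar S$ and $C\ge\bar C>0.372$. The second bound in Eq.~(\ref{vbounds}) gives $F\le e^{-\sigma r}\Phi$, where
\[
\Phi=\gamma\bar S-\beta\bar C,\qquad \gamma=\frac{2.17}{1-2.17e^{-\sigma r}/1.238},\qquad \beta=e^{\sigma r}B\big|_{y^2=1/18}.
\]
The function $\Phi$ increases with $y$. Table~\ref{tab} lists it for three values of $y$.

\begin{table}
\caption{The function $\Phi$ at the nodes $r_j$. The weight $w_j$ is the integral over $[2.5,10]$ of $e^{-\sigma r}$ times the piecewise linear function equal to 1 at $r_j$ and to 0 at the other nodes.}
\label{tab}
\begin{tabular}{c|ccc|rrr}
$r_j$&$w_j$&$\gamma$&$\beta$&$\Phi$, $y=1/\sqrt{18}$&$\Phi$, $y=0.22$&$\Phi$, $y=0.195$\\\hline
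2.5&0.0783&5.286&0.610&0.021&$-0.056$&$-0.169$\\
3&0.1358&4.126&0.706&0.013&$-0.071$&$-0.198$\\
3.5&0.1092&3.507&0.795&0.044&$-0.052$&$-0.196$\\
4&0.1231&3.129&0.877&0.099&$-0.007$&$-0.171$\\
5&0.1149&2.707&1.022&0.259&0.134&$-0.066$\\
6&0.0743&2.489&1.145&0.445&0.312&0.086\\
7&0.0481&2.366&1.249&0.616&0.492&0.262\\
8&0.0311&2.293&1.337&0.741&0.642&0.433\\
9&0.0201&2.248&1.410&0.796&0.740&0.579\\
10&0.0074&2.220&1.470&0.783&0.772&0.681
\end{tabular}
\end{table}

Between the nodes, $\gamma$ is convex and decreasing, while $\beta$ is concave and increasing. Moreover $0\le\bar S'\le0.22$, and $|\bar S''|,|\bar C''|\le1/6$. On an interval of length $\Delta r$, where $\Delta x\le0.472\Delta r$, the function $\Phi$ therefore exceeds its chord by at most
\[
\max(\gamma+\beta)\frac{(\Delta x)^2}{48}+0.055\,|\Delta\gamma|\,\Delta x<0.03 .
\]
The maximum here is taken over the two end points, and the worst interval is $[4,5]$.

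For $10\le r\le20$ we have $\gamma<2.221$ and $\beta>1.47$, so that $\Phi<0.81$. For $r>20$ the bounds $C>-0.218$ and $B<e^{-\sigma r}/\sigma$ give $F<1.83e^{-\sigma r}$. The region $r>10$ thus contributes less than $0.025$ to the integral, and
\[
\int_0^\infty F_+\,dr\le\sum_jw_j(\Phi_j+0.03)_++0.025 .
\]
Taking on each interval the larger end value of $\Phi+0.03$ and the left end value of $e^{-\sigma r}/r$, we also find $F_+/r<0.013$ everywhere.

With $\epsilon^2=1/2-9y^2$, the two sides of Eq.~(\ref{criterion}) compare as follows:
\[
\begin{array}{c|c|c|c}
\text{range of }y&\epsilon\text{ at most}&I\text{ at most}&k-3/26\text{ at least}\\\hline
0.22\le y\le1/\sqrt{18}&0.254&0.220&0.239\\
0.195\le y\le0.22&0.398&0.154&0.191\\
0\le y\le0.195&1/\sqrt2&0.094&0.130
\end{array}
\]
In all cases $H_{\rm eff}\ge0.019\,u^2/(1+u^2)$. Together with the remainder $0.0005\|\xi_1\|^2$, this gives Eq.~(\ref{coercive}). By the concavity established in Sec.~II, Eq.~(\ref{result}) is proved.

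\section{Molecule-molecule scattering and prospects}

The same inequality constrains the dependence of $a_{dd}$ on the mass ratio. We restore a general $\alpha$ and use the form of the zero-energy scattering solution given in Ref.~\cite{PSS}:
\[
\xi=\frac{\delta({\bf P})}{1+q^2}+\eta,\qquad \eta\to-\frac{a_{dd}}{2\pi^2P^2(1+q^2)}\quad(P\to0).
\]
The first term is annihilated by $\kappa-1-K$. Acting on it with $X_h+X_l$ gives
\[
j=\frac1{2\pi^2(1+p^2)(1+q^2)},
\]
which does not depend on the masses. The scattering equation is thus $A_\alpha\eta=-j$.

We multiply this equation by $1/[1+({\bf q}+\alpha{\bf P})^2]$, integrate over ${\bf q}$, and let $P\to0$. The operator $\kappa-1-K$ then reduces to multiplication by $2\alpha bP^2f$. The integrals $\int d^3q/[(1+q^2)^2(1+\sqrt{2+q^2})]$ and $\int d^3q/(1+q^2)^3$ are both equal to $\pi^2/4$. We obtain $\alpha b\,a_{dd}=1/2+4\langle j|\eta\rangle$ or, since $A_\alpha$ is positive,
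\begin{equation}\label{add}
g_{dd}(\alpha)\equiv\frac{Mm}{(M+m)^2}\frac{a_{dd}}a=\frac12+4\inf_\eta\big[A_\alpha(\eta)+2{\rm Re}\langle j|\eta\rangle\big].
\end{equation}
At fixed $\mu$ and $a$, the quantity $g_{dd}$ is proportional to the coupling constant of the molecular gas.

For $1/10\le\alpha\le1/2$, concavity gives $A_\alpha\ge A_{1/10}/2$. The integral $\int j^2(\kappa_0/P^2+1/\kappa_0)$ converges, so Eq.~(\ref{coercive}) makes the infimum in Eq.~(\ref{add}) finite. Hence $a_{dd}$ has no resonance for $1/9\le M/m\le9$.

As an infimum of concave functions, $g_{dd}$ is concave in $\alpha$. It is also symmetric about $\alpha=1/2$, so it cannot increase with the mass imbalance. For mass ratios $1\le x\le x'\le9$ this gives
\[
\frac{x'}{(1+x')^2}\,a_{dd}(x')\le\frac{x}{(1+x)^2}\,a_{dd}(x)\le\frac14\,a_{dd}(1).
\]
In particular, a repulsion at one mass ratio implies a repulsion at all smaller ones.

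Several questions remain open. We have not proved that $a_{dd}$ is positive, and for unequal masses its sign still rests on calculations such as that of Ref.~\cite{PSS}. Our estimates do not cover the interval $9<M/m<12.7$, and they concern two molecules only. It would be interesting to extend Eq.~(\ref{result}) to any number of heteronuclear molecules, as Ref.~\cite{Goto} does for equal masses. For experiments it would also be useful to include a finite width of the Feshbach resonance.

\end{document}
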